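\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\Lap}{Lap}
\DeclareMathOperator{\sdp}{sdp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\Large A Short Proof of Private and Efficient Graph Sparsification\\ Below the $n^{1.5}$ Barrier via Random Edge Dropping}
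\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aamand et al.\ [ICML'25] proved that a polynomial time $(\eps,\delta)$-differentially private algorithm can release a sparse graph preserving every cut of a weighted $n$-node graph up to a factor $1\pm\gamma$ and an additive error $n^{1.25+o(1)}\polylog(1/\delta)/(\eps\sqrt{\gamma})$. Their proof combines a private expander decomposition with two earlier private release algorithms. Later work reached nearly linear error, using either a nested search for aggregate witnesses or a private degree decomposition.

We give a short proof that needs none of these. The algorithm is private multiplicative weights with one extra rule: after each update, every edge is dropped from the current phase with probability roughly proportional to the size of its update. One potential function gives accuracy, and one application of Cauchy--Schwarz does the privacy accounting. Beyond textbook facts, we cite only the ellipsoid method and a non-private sparsifier. The resulting additive error is $O(n\min\{1/\gamma,\sqrt n\}\log^3(n/\delta)/\eps)$, which implies the theorem of Aamand et al.\ for every $\gamma$.
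\end{abstract}

\section{Introduction}\label{sec:intro}

The edges of a graph often record who talks to, pays, or meets whom. Its cut values show how strongly groups of people are tied to one another, but they also determine the individual edges. A curator who wants to support every cut query can instead publish a synthetic graph whose cuts are roughly right and which says little about any one edge.

The second requirement is formalized by \emph{differential privacy} (DP) \cite{DMNS06}: changing one edge weight by at most $1$ should barely change the distribution of the output. For the first, let $G=(V,E,w)$ be a non-negative weighted graph on $n$ nodes, and let $w_G(S)$ be the weight of the edges leaving $S\subseteq V$. If only additive error is allowed, all values $w_G(S)$ can be preserved to within $O(n^{1.5}/\eps)$ \cite{GRU12}, and the exponent $1.5$ cannot be improved \cite{EKKL20,LUZ24}. Aamand, Chen, Dalirrooyfard, Mitrovi\'c, Nevmyvaka, Silwal and Xu \cite{ACD25} were the first to show that a small multiplicative error lets an \emph{efficient} algorithm do better. The purpose of this paper is to give a short proof of their main theorem. As in their proof, we take $0<\eps,\delta<1/2$ throughout.

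\begin{theorem}[Theorem 1.1 in \cite{ACD25}]\label{thm:main-sparse}
For every $\gamma\in(0,1)$ there is a polynomial time $(\eps,\delta)$-DP algorithm that maps a non-negative weighted $n$-node graph $G$ to a non-negative weighted graph $H$ with $\tO(n/\gamma^2)$ edges such that, with high probability,
\[
\forall S\subseteq V,\qquad |w_G(S)-w_H(S)|\le \gamma\, w_G(S)+\frac{n^{1.25+o(1)}\polylog(1/\delta)}{\eps\gamma^{0.5}}.
\]
\end{theorem}

Our proof gives $O(n/\gamma^2)$ edges, failure probability $n^{-8}$, and the nearly linear additive error in the last row of Table~\ref{tab:comparison}. Nearly linear error is already known \cite{EKK26,LM26}, and the bound of \cite{LM26} is sharper than ours. Our contribution is the simpler algorithm and analysis.

Section~\ref{sec:sparsifier} proves Theorem~\ref{thm:main-sparse} from two properties of a Gaussian sampler, which we prove in Section~\ref{sec:sampler}. Section~\ref{sec:applications} records the usual consequence for cut optimization, and Section~\ref{sec:conclusion} lists open questions.

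\begin{table}[t]
\centering\small
{\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|p{7.2cm}}
\textbf{Reference}&\textbf{Additive Error}&\textbf{Main Components}\\ \hline
\cite{ACD25}&$n^{1.25+o(1)}$&Private expander decomposition, built on \cite{NS17,LS21}; the release algorithms of \cite{UUA21} and \cite{EKKL20}\\
\cite{FLP26}*&$n^{13/12+o(1)}$&Spectral amplifiers, degree reduction, recursive expander decomposition, a release algorithm for sparse graphs\\
\cite{EKK26}&$O(n\log^7 n)$&Multiplicative weights with aggregate witnesses; averaged, clipped and validated samples\\
\cite{LM26}&$O(n\log n)$&Private degree decomposition; projected multiplicative weights with validated samples\\
\textbf{This paper}&$O(n\log^3 n)$&Multiplicative weights with random dropping
\end{tabular}}
\caption{Polynomial time algorithms with multiplicative error $1\pm\gamma$ and additive error below $n^{1.5}$, for constant $\eps,\gamma$ and inverse polynomial $\delta$. *For unweighted inputs.}
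\label{tab:comparison}
\end{table}

\subsection{Related Work}
Most of our ingredients come from earlier work. Private multiplicative weights is due to Hardt and Rothblum \cite{HR10}. Eli\'a\v{s}, Kapralov, Kulkarni and Lee \cite{EKKL20} made it efficient for cuts by sampling Gaussians from a semidefinite program (SDP) with a $\log\det$ regularizer. Fan et al.\ \cite{FLP26} applied such a program to one-sided error vectors with multiplicative slack. Settling a constant fraction of the remaining weight in each phase is the strategy of the PREM framework \cite{GGK25}.

The closest work is that of Eli\'a\v{s} et al.\ \cite{EKK26}. They showed that the privacy cost of a Gaussian sample to an edge scales with how much the SDP solution cuts that edge, and they charged this cost to the retirement of the edge. Both ideas are essential here. Related charging arguments appear in \cite{GLM10,FZ21,CL23}. Liu and Meng \cite{LM26} use, as we do, one sample per update, the unnormalized relative entropy, the unregularized SDP value as a certificate, and moments of the likelihood ratio in the style of \cite{Mir17}. Both \cite{EKK26} and \cite{LM26} begin by removing large weights with Laplace noise. We prove all of these ingredients in the form in which we need them.

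\subsection{Technical Contribution}
In this overview $\eps$ and $\gamma$ are constants and logarithmic factors are ignored. Private multiplicative weights keeps a public guess $h$ for the graph. It repeatedly finds a cut on which $h$ is wrong and rescales the edges across it. The difficulty is that reaching additive error $n$ may take $n$ rounds, and paying for all of them by composition brings the error back to $n^{1.5}$. Two ways around this are known.

\paragraph{Approach 1: Decompose the graph.}
One can privately split the graph into expanders and a light remainder, on which few rounds suffice \cite{ACD25,FLP26}. Alternatively, one can split it into degree layers and use a degree-sensitive SDP on each \cite{LM26}. The decomposition needs its own private algorithm and its own analysis.

\paragraph{Approach 2: Aggregate many cuts.}
One can make few updates by packing many violated cuts into each \cite{GGK25,EKK26}. This requires a further loop inside every update. In \cite{EKK26}, each step of that loop averages, clips and normalizes Gaussian samples, checks the result, and retries if the check fails.

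\paragraph{Our approach.}
We run the rounds as they are, and let each edge leave when it has paid enough. A round finds a fractional cut, which cuts each edge $e$ to an extent $q_e\in[0,1]$. It publishes an unbiased estimate $y_e$ of $q_e$, and updates $h_e$ using $y_e$. We then \emph{drop $e$ from the current phase with probability about $\kappa y_e$}, where $\kappa\approx\gamma^2$.

This rule gives privacy because the round costs $e$ an amount proportional to $q_e$, and hence proportional to its chance of being dropped. An edge is dropped at most once per phase, however many rounds the phase has.

The rule also preserves accuracy. We update only when $h$ is wrong by a $\gamma$ fraction of the weight of the cut, so the relative entropy falls in expectation by about $\gamma^2\sum_e w_eq_e$. This pays for the expected dropped weight, which is at most $\kappa\sum_e w_eq_e$. Most of the weight therefore survives until $h$ is accurate on it, and the next phase starts over on the dropped edges.

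Since the argument needs progress only in expectation, each sample is used exactly as drawn. There is no averaging, clipping or validation of samples, and no projection of $h$.

\section{Preliminaries}\label{sec:prelim}

Let $n=|V|\ge2$ and let $P=\binom V2$ be the set of pairs. We identify a weighted graph with its vector of weights in $\R^P$, where non-edges have weight $0$. For $z\in\R^P$ and $A\subseteq P$, the vector $z_A$ agrees with $z$ on $A$ and is zero elsewhere.

\begin{definition}[Cuts and fractional cuts]
For $z\in\R^P$ and $S\subseteq V$, let $z(S)$ be the sum of $z_e$ over the pairs with exactly one endpoint in $S$. Let $\K$ be the set of positive semidefinite $n\times n$ matrices with unit diagonal. For $X\in\K$ and $e=\{u,v\}$, put
\[
q_e(X)=\frac{1-X_{uv}}2\in[0,1],\qquad\qquad \sdp(z)=\max_{X\in\K}\ \ip{z}{q(X)}.
\]
\end{definition}

This is the relaxation of \cite{GW95}. Taking $X=xx^\top$ for the $\pm1$ vector $x$ of $S$ shows that $z(S)\le\sdp(z)$. Since $q_e\in[0,1]$, we also have $|\sdp(z)-\sdp(z')|\le\|z-z'\|_1$.

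If $x\sim N(0,X)$, then $(x_u-x_v)^2/4$ has the law of $q_e(X)g^2$, where $g\sim N(0,1)$. We will repeatedly use
\begin{equation}\label{eq:mgf}
\E\,\ee^{tg^2}=(1-2t)^{-1/2}\le 1+t+3t^2\qquad\text{for }|t|\le1/4.
\end{equation}
Indeed, $((1-2t)^{-1/2}-1-t)/t^2$ has positive Taylor coefficients, so on this range it is at most its value $16(\sqrt2-5/4)<3$ at $t=1/4$.

\begin{theorem}[\cite{BSS12}]\label{thm:bss}
Given a non-negative weighted $n$-node graph $G$ and $\alpha\in(0,1)$, one can deterministically compute, in time polynomial in $n$ and $1/\alpha$, a non-negative weighted graph $H$ with $O(n/\alpha^2)$ edges such that $|w_H(S)-w_G(S)|\le\alpha w_G(S)$ for all $S\subseteq V$.
\end{theorem}

\paragraph{Differential Privacy Tools.}
Two graphs on $V$ are \emph{neighbors} if their weights differ on a single pair, and by at most $1$.

\begin{definition}[Differential privacy]
An algorithm $\mathcal A$ is $(\eps,\delta)$-DP if $\Pr(\mathcal A(G)\in O)\le \ee^\eps\Pr(\mathcal A(G')\in O)+\delta$ for all neighbors $G,G'$ and all events $O$.
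\end{definition}

To prove this inequality, it suffices to show that, on input $G$, the likelihood ratio of $G$ to $G'$ exceeds $\ee^\eps$ with probability at most $\delta$. Post-processing preserves privacy. The Laplace distribution $\Lap(b)$ has density $\ee^{-|t|/b}/(2b)$. Shifting it by $d$ changes the density by a factor of at most $\ee^{|d|/b}$, and $\Pr(|\Lap(b)|>tb)=\ee^{-t}$.

\section{Private Cut Sparsifier}\label{sec:sparsifier}

For $\lambda>0$ and $z\in\R^P$, let $X(z)$ be the maximizer over $X\in\K$ of
\begin{equation}\label{eq:program}
\ip{z}{q(X)}+\lambda\ln\det X .
\end{equation}
It is unique and positive definite, since $\K$ is compact and convex, contains $I$, and $\ln\det$ is strictly concave and tends to $-\infty$ at singular matrices. We need two properties of $X(z)$, which are proved in Section~\ref{sec:sampler}. They are versions of results in \cite{EKKL20,EKK26}.

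\begin{theorem}\label{thm:sampler}
Let $z\in\R^P$ and $q=q(X(z))$.
\begin{itemize}
\item[(a)] $\ip zq\ge\sdp(z)-n\lambda$.
\item[(b)] Let $z'$ differ from $z$ only on the pair $e$, and by at most $2$. Let $p$ and $p'$ be the densities of $N(0,X(z))$ and $N(0,X(z'))$. Then for $1\le s\le\lambda/12$,
\[
\E_{x\sim p}\big[(p(x)/p'(x))^{2s}\big]\le\exp\big(24s^2q_e/\lambda^2\big).
\]
\end{itemize}
\end{theorem}

Given a multiplicative error $\alpha\in(0,1)$, Algorithm~\ref{alg:main} uses the parameters
\[
L=\lceil20\ln(n/\delta)\rceil,\qquad M=\frac{6L}\eps,\qquad \eta=\frac{\max\{\alpha,n^{-1/2}\}}{12},\qquad \kappa=\frac{3\eta^2}L,\qquad \lambda=\frac{LM}\eta .
\]
Note that $L\ge28$, $M\ge1$, $\eta\le1/12$ and $\kappa\le1/9$. The algorithm first publishes an underestimate $a$ of $w$, and then learns the remainder $r=w-a$. The set $R$ holds the pairs not yet settled, and $A\subseteq R$ holds those still active in the current phase.

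\begin{algorithm}[ht]
\caption{Multiplicative weights with random dropping}\label{alg:main}
\begin{algorithmic}[1]
\STATE $\hat w_e\gets w_e+\Lap(3/\eps)$ and $a_e\gets\max\{0,\hat w_e-M/2\}$ for all $e\in P$
\STATE $r\gets w-a$ and $R\gets P$
\FOR{each of $L$ phases}
  \STATE $A\gets R$, and $h_e\gets M/n^2$ for all $e\in R$
  \FOR{each of $n$ rounds}
    \STATE $z^\sigma\gets\big(\sigma(r-h)-3\eta(r+h)\big)_A$ and $m^\sigma\gets\sdp(z^\sigma)+\Lap(2nM)$ for $\sigma=\pm1$
    \STATE Let $\sigma$ be the sign with the larger $m^\sigma$ (take $+1$ in a tie)
    \IF{$m^\sigma\le3n\lambda$}
      \STATE \emph{Settle:} set $R\gets R\setminus A$ and end the phase
    \ELSE
      \STATE Sample $x\sim N(0,X(z^\sigma))$, and let $y_e=(x_u-x_v)^2/4$ for $e=\{u,v\}$
      \STATE \emph{Update:} $h_e\gets h_e\exp(\sigma\eta y_e)$ for all $e\in A$
      \STATE \emph{Drop:} remove each $e$ from $A$ independently with probability $1-\exp(-\kappa y_e)$
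    \ENDIF
  \ENDFOR
\ENDFOR
\STATE \textbf{return} the graph $\tG$ with weights $a+h_{P\setminus R}$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For every $\alpha\in(0,1)$ there is a polynomial time $(\eps,\delta)$-DP algorithm that maps a non-negative weighted $n$-node graph $G$ to a non-negative weighted graph $\tG$ such that, with probability at least $1-n^{-8}$, every $S\subseteq V$ satisfies
\[
|w_G(S)-w_{\tG}(S)|\le\alpha\,w_G(S)+\Delta,\qquad\text{where}\quad
\Delta=O\left(\frac{n\min\{1/\alpha,\sqrt n\}\log^3(n/\delta)}{\eps}\right).
\]
\end{theorem}

The next three subsections prove this theorem. The output of Algorithm~\ref{alg:main} is non-negative by construction, and the algorithm solves at most $3nL$ convex programs. We analyze it with exact solutions. Appendix~\ref{app:precision} checks that a polynomial time solver changes the output by at most $2\ee^{-L}$ in total variation, which the bounds below leave room for.

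\subsection{Privacy Guarantee}\label{sec:privacy}

Fix neighbors $G,G'$ that differ on the pair $e$. We show that the whole transcript is private: the vector $\hat w$, the values $m^{\pm1}$, the samples $x$, and the dropping decisions. The transcript so far determines $a,R,A$ and $h$. Given that transcript, the vectors $z^\sigma$ for the two inputs therefore differ only on $e$, by at most $1+3\eta\le2$, and they are equal if $e\notin A$.

The likelihood ratio of a transcript is the product of the conditional ratios of its entries. The vector $\hat w$ contributes at most $\ee^{\eps/3}$. The at most $2nL$ values $m^\sigma$ contribute at most $\exp(2nL\cdot2/(2nM))=\ee^{\eps/3}$. The dropping decisions contribute $1$, since their probabilities depend only on the transcript. It remains to bound the product of the ratios $\rho_i=p(x)/p'(x)$ of the Gaussian samples, where $i$ ranges over the rounds of all phases. All expectations below are for input $G$.

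Let $\chi_i\in\{0,1\}$ indicate that $e$ is dropped in round $i$. If the round draws no sample, set $\rho_i=1$ and $\chi_i=0$. We claim that, conditioned on the transcript before the sample,
\begin{equation}\label{eq:charge}
\E\big[\rho_i^M\,2^{-\chi_i}\big]\le1 .
\end{equation}
If no sample is drawn or $e\notin A$, then $\rho_i=1$ and $\chi_i=0$, so the claim holds. Otherwise let $q_e=q_e(X(z^\sigma))$. Since $24M^2/\lambda^2=8\kappa/L\le\kappa/2$, Theorem~\ref{thm:sampler}(b) with $s=M$ gives
\[
\E\big[\rho_i^{2M}\big]\le \ee^{\kappa q_e/2}.
\]
By \eqref{eq:mgf}, $\Pr(\chi_i=1)=1-\E\,\ee^{-\kappa y_e}\ge\kappa q_e-3\kappa^2q_e^2\ge\frac23\kappa q_e$, and so
\[
\E\big[4^{-\chi_i}\big]=1-\tfrac34\Pr(\chi_i=1)\le \ee^{-\kappa q_e/2}.
\]
The Cauchy--Schwarz inequality now gives \eqref{eq:charge}.

Applying \eqref{eq:charge} round by round yields $\E\prod_i\rho_i^M2^{-\chi_i}\le1$. The pair $e$ is dropped at most once per phase, so $\sum_i\chi_i\le L$ and $\E\prod_i\rho_i^M\le2^L$. By Markov's inequality,
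\[
\Pr\Big(\prod_i\rho_i>\ee^{\eps/3}\Big)\le2^L\ee^{-M\eps/3}=2^L\ee^{-2L}\le \ee^{-L}.
\]
Hence Algorithm~\ref{alg:main} is $(\eps,\ee^{-L})$-DP, and $\ee^{-L}\le(\delta/n)^{20}$.

\subsection{Success Probability}\label{sec:success}

Draw all the Laplace variables in advance. Except with probability $(n^2+2nL)\ee^{-L}$, each is at most $L$ times its scale in absolute value. For the rest of the analysis, fix any such values, so that only the samples and the dropping decisions remain random. Then $|\hat w_e-w_e|\le M/2$, so for every pair and in every round
\begin{equation}\label{eq:good}
0\le r_e\le\min\{w_e,M\}\qquad\text{and}\qquad|m^\sigma-\sdp(z^\sigma)|\le2nML\le n\lambda .
\end{equation}

\begin{lemma}\label{lem:phase}
Let $W$ and $W'$ be the values of $\|r_R\|_1$ before and after a phase. Conditioned on any history before the phase with $W\ge M$, we have $\E\,W'\le W/10$.
\end{lemma}

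\begin{proof}
Let $R$ be the set of unsettled pairs at the start of the phase, and let $t$ count the updates made so far in the phase. With the convention $0\ln0=0$, define
\[
\Phi=\sum_{e\in R}\Big(h_e-r_e+r_e\ln\frac{r_e}{h_e}\Big)+L\,\|r_{R\setminus A}\|_1+LnM\,t .
\]
Each summand is non-negative, because $\ln u\ge1-1/u$ for $u>0$.

At the start, $\sum_{e\in R}h_e\le M\le W$ and $r_e/h_e\le n^2$, so $\Phi\le2W\ln n\le LW/10$. At the end, $\Phi\ge LW'$: either the phase settles $A$ and $W'=\|r_{R\setminus A}\|_1$, or $t=n$ and $W'\le n^2M=nMt$. It therefore suffices to show that no round increases $\Phi$ in conditional expectation.

Only a round with an update changes $\Phi$. In such a round let $q=q(X(z^\sigma))$. By Theorem~\ref{thm:sampler}(a) and \eqref{eq:good},
\[
\ip{z^\sigma}q\ge m^\sigma-2n\lambda\ge n\lambda .
\]
Using $\E\,y_e=q_e\le1$, the bound \eqref{eq:mgf}, and $L(1-\ee^{-\kappa y_e})\le3\eta^2y_e$, the expected change of $\Phi$ is
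\begin{align*}
&\sum_{e\in A}\E\Big[h_e(\ee^{\sigma\eta y_e}-1)-\sigma\eta r_ey_e+Lr_e(1-\ee^{-\kappa y_e})\Big]+LnM\\
&\qquad\le\sum_{e\in A}q_e\Big(\sigma\eta h_e+3\eta^2h_e-\sigma\eta r_e+3\eta^2r_e\Big)+LnM
\;=\;-\eta\ip{z^\sigma}q+\eta n\lambda\;\le\;0.\qedhere
\end{align*}
\end{proof}

The weight $W=\|r_R\|_1$ starts at no more than $n^2M$ and never increases. By Lemma~\ref{lem:phase}, each phase shrinks $\E[W\cdot\mathbf 1\{W\ge M\}]$ by a factor of at least $10$. By Markov's inequality, the algorithm ends with $\|r_R\|_1<M$ except with probability $n^210^{-L}$. The total failure probability is at most $(2n^2+2nL)\ee^{-L}\le n^{-8}/2$.

\subsection{Additive Error Upper Bound}\label{sec:error}

Assume \eqref{eq:good} and that $\|r_R\|_1<M$ at the end, and fix $S\subseteq V$. When a set $A$ is settled, \eqref{eq:good} gives $z^\sigma(S)\le\sdp(z^\sigma)\le4n\lambda$ for both signs. That is,
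\[
|r_A(S)-h_A(S)|\le3\eta\big(r_A(S)+h_A(S)\big)+4n\lambda .
\]
Substituting $h_A(S)\le r_A(S)+|r_A(S)-h_A(S)|$ and using $3\eta\le1/4$, we get
\[
|r_A(S)-h_A(S)|\le8\eta\,r_A(S)+6n\lambda .
\]
The values $h_A$ never change again. The settled sets, of which there are at most $L$, partition $P\setminus R$. Summing over them and adding the unsettled weight gives
\[
|w_G(S)-w_{\tG}(S)|=|r(S)-h_{P\setminus R}(S)|\le8\eta\,r(S)+6Ln\lambda+M .
\]
If $\alpha\ge n^{-1/2}$, then $8\eta\,r(S)\le\alpha w_G(S)$. Otherwise $8\eta^2n\le1$, and $8\eta\,r(S)\le8\eta n^2M\le nM/\eta\le n\lambda$. In both cases Theorem~\ref{thm:main} holds with
\[
\Delta=8Ln\lambda=\frac{576\,nL^3\min\{1/\alpha,\sqrt n\}}{\eps}.
\]

As in \cite{ACD25}, sparsity is now obtained by post-processing.

\begin{proof}[Proof of Theorem~\ref{thm:main-sparse}]
Compute $\tG$ by Theorem~\ref{thm:main} with $\alpha=\gamma/3$. If $\gamma\le n^{-1/2}$, then $\tG$ already has at most $n/\gamma^2$ edges, and we let $H=\tG$. Otherwise we obtain $H$ by applying Theorem~\ref{thm:bss} to $\tG$ with the same $\alpha$. In either case $H$ is private and has $O(n/\gamma^2)$ edges. With probability at least $1-n^{-8}$, every $S$ satisfies
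\[
|w_G(S)-w_H(S)|\le\alpha w_G(S)+\Delta+\alpha\big((1+\alpha)w_G(S)+\Delta\big)\le\gamma w_G(S)+2\Delta .
\]
The minimum of $1/\alpha$ and $\sqrt n$ is at most their geometric mean, so $\Delta=O\big(n^{1.25}\log^3(n/\delta)/(\eps\gamma^{0.5})\big)$.
\end{proof}

\section{Private Cut Sampling}\label{sec:sampler}

Both parts of Theorem~\ref{thm:sampler} follow from the first-order optimality condition of \eqref{eq:program}.

\begin{proof}[Proof of Theorem~\ref{thm:sampler}]
Let $X=X(z)$. For any $Y\in\K$, the derivative of \eqref{eq:program} at $X$ in the direction $Y-X$ is at most zero:
\begin{equation}\label{eq:foc}
\ip z{q(Y)-q(X)}+\lambda\big(\tr(X^{-1}Y)-n\big)\le0 .
\end{equation}
Since $\tr(X^{-1}Y)\ge0$, maximizing over $Y$ proves (a).

For (b), let $X'=X(z')$ and $q'=q(X')$. Diagonalize the two positive definite matrices simultaneously, writing $X=TT^\top$ and $X'=T\diag\big(\frac1{1+\mu_i}\big)T^\top$ with $T$ invertible and all $\mu_i>-1$. Put
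\[
J=\tr(X^{-1}X')+\tr(X'^{-1}X)-2n=\sum_i\frac{\mu_i^2}{1+\mu_i}.
\]
Adding \eqref{eq:foc} for $z$ with $Y=X'$ to \eqref{eq:foc} for $z'$ with $Y=X$ gives
\[
\lambda J\le\ip{z-z'}{q-q'}\le2|q_e-q'_e| .
\]
Let $e=\{u,v\}$ and $c=T^\top(\mathbf 1_u-\mathbf 1_v)/2$. Then $q_e=\sum_ic_i^2$ and $q'_e=\sum_ic_i^2/(1+\mu_i)$. Since $|\mu_i|/\sqrt{1+\mu_i}\le\sqrt J$ for each $i$, Cauchy--Schwarz gives
\[
|q_e-q_e'|\le\sum_i\frac{c_i^2|\mu_i|}{1+\mu_i}\le\sqrt J\sum_i|c_i|\cdot\frac{|c_i|}{\sqrt{1+\mu_i}}\le\sqrt{Jq_eq_e'}\le\sqrt{Jq_e}.
\]
The last two displays imply $J\le4q_e/\lambda^2$. As $\lambda\ge12$, we have $J\le1/36$, which forces $|\mu_i|\le1/2$ for all $i$. Hence
\[
\sum_i\mu_i^2\le\tfrac32J\le6q_e/\lambda^2,\qquad\text{and in particular}\qquad|s\mu_i|\le\sqrt6/12<1/4 .
\]
Write $x=Tg$ with $g\sim N(0,I)$. Then $p(x)/p'(x)=\prod_i(1+\mu_i)^{-1/2}\,\ee^{\mu_ig_i^2/2}$. By \eqref{eq:mgf} and the inequality $\ln(1+\mu)\ge\mu-\mu^2$ for $|\mu|\le1/2$,
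\[
\E\big[(p(x)/p'(x))^{2s}\big]=\prod_i(1+\mu_i)^{-s}\,\E\,\ee^{s\mu_ig_i^2}
\le\exp\Big((s+3s^2)\sum_i\mu_i^2\Big)\le\exp\big(24s^2q_e/\lambda^2\big).\qedhere
\]
\end{proof}

\section{Applications}\label{sec:applications}

The applications in \cite{ACD25} run a non-private algorithm on the synthetic graph, so they also follow from Theorem~\ref{thm:main}. We give one example. Nearly linear bounds for this and many other problems were first obtained in \cite{EKK26}.

\paragraph{Max-Cut.}
For non-negative weights, the algorithm of \cite{GW95} finds, in polynomial time and with high probability, a cut of at least $0.878$ times the maximum weight.

\begin{corollary}
There is a polynomial time $(\eps,\delta)$-DP algorithm that, with high probability, finds a set $S$ with $w_G(S)\ge0.87\max_{S'}w_G(S')-O(n\log^3(n/\delta)/\eps)$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $\alpha=1/1000$, and run the algorithm of \cite{GW95} on $\tG$ to get $S$. Then $(1+\alpha)w_G(S)\ge w_{\tG}(S)-\Delta\ge0.878(1-\alpha)\max_{S'}w_G(S')-2\Delta$.
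\end{proof}

\section{Conclusion}\label{sec:conclusion}

Dropping edges at random is enough to take private multiplicative weights below the $n^{1.5}$ barrier, and in fact down to nearly linear error. Our bound is a factor $\log^2n$ above the optimal bound of \cite{LM26}, partly because both the error and the privacy loss accumulate over the phases. Can an equally short argument remove this factor? Our use of Gaussian samples also requires $\delta>0$, and we do not know whether the dropping rule can be combined with an efficient sampler that is private with $\delta=0$.

\begin{thebibliography}{DMNS06}\small

\bibitem[ACD+25]{ACD25}
A.~Aamand, J.~Y. Chen, M.~Dalirrooyfard, S.~Mitrovi\'c, Y.~Nevmyvaka, S.~Silwal, and Y.~Xu.
Breaking the $n^{1.5}$ additive error barrier for private and efficient graph sparsification via private expander decomposition. In \emph{ICML}, 2025. arXiv:2507.01873.

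\bibitem[BSS12]{BSS12}
J.~Batson, D.~A. Spielman, and N.~Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.}, 41(6), 2012.

\bibitem[CL23]{CL23}
E.~Cohen and X.~Lyu. The target-charging technique for privacy accounting across interactive computations. arXiv:2302.11044, 2023.

\bibitem[DMNS06]{DMNS06}
C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith. Calibrating noise to sensitivity in private data analysis. In \emph{TCC}, 2006.

\bibitem[EKK+26]{EKK26}
M.~Eli\'a\v{s}, G.~Kamath, J.~Kulkarni, G.~Z. Li, J.~Liu, S.~Mahabadi, P.~Peng, J.~Tarnawski, H.~Xu, and Z.~Zou.
Polynomial-time differentially private synthetic graph release with nearly-linear additive error. arXiv:2611.06670, 2026.

\bibitem[EKKL20]{EKKL20}
M.~Eli\'a\v{s}, M.~Kapralov, J.~Kulkarni, and Y.~T. Lee. Differentially private release of synthetic graphs. In \emph{SODA}, 2020.

\bibitem[FLP+26]{FLP26}
C.~Fan, J.~Liu, P.~Peng, H.~Xu, and Z.~Zou. Private approximation of graph spectra and cuts via spectral amplifiers. arXiv:2607.18846, 2026.

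\bibitem[FZ21]{FZ21}
V.~Feldman and T.~Zrnic. Individual privacy accounting via a R\'enyi filter. In \emph{NeurIPS}, 2021.

\bibitem[GGK+25]{GGK25}
B.~Ghazi, C.~Guzm\'an, P.~Kamath, A.~Knop, R.~Kumar, P.~Manurangsi, and S.~Sachdeva. PREM: Privately answering statistical queries with relative error. arXiv:2502.14809, 2025.

\bibitem[GLM+10]{GLM10}
A.~Gupta, K.~Ligett, F.~McSherry, A.~Roth, and K.~Talwar. Differentially private combinatorial optimization. In \emph{SODA}, 2010.

\bibitem[GLS88]{GLS88}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem[GRU12]{GRU12}
A.~Gupta, A.~Roth, and J.~Ullman. Iterative constructions and private data release. In \emph{TCC}, 2012.

\bibitem[GW95]{GW95}
M.~X. Goemans and D.~P. Williamson. Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. \emph{J. ACM}, 42(6), 1995.

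\bibitem[HR10]{HR10}
M.~Hardt and G.~N. Rothblum. A multiplicative weights mechanism for privacy-preserving data analysis. In \emph{FOCS}, 2010.

\bibitem[LM26]{LM26}
C.~Liu and B.~Meng. Tight bounds for differentially private cut release. arXiv:2611.19538, 2026.

\bibitem[LS21]{LS21}
J.~Li and T.~Saranurak. Deterministic weighted expander decomposition in almost-linear time. arXiv:2106.01567, 2021.

\bibitem[LUZ24]{LUZ24}
J.~Liu, J.~Upadhyay, and Z.~Zou. Optimal bounds on private graph approximation. In \emph{SODA}, 2024.

\bibitem[Mir17]{Mir17}
I.~Mironov. R\'enyi differential privacy. In \emph{CSF}, 2017.

\bibitem[NS17]{NS17}
D.~Nanongkai and T.~Saranurak. Dynamic spanning forest with worst-case update time: adaptive, Las Vegas, and $O(n^{1/2-\eps})$-time. In \emph{STOC}, 2017.

\bibitem[UUA21]{UUA21}
J.~Upadhyay, S.~Upadhyay, and R.~Arora. Differentially private analysis on graph streams. In \emph{AISTATS}, 2021.

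\end{thebibliography}

\appendix
\section{Solving the Convex Programs}\label{app:precision}

As is customary, we count operations on real numbers and assume exact Laplace and Gaussian sampling. Let the implementation stop and return the empty graph if a Laplace variable exceeds $2L$ times its scale, or a coordinate of a sample $x$ exceeds $2L$, in absolute value. There are at most $3n^2L$ such variables, so this has probability at most $3n^2L\ee^{-2L}\le\ee^{-L}$. Until it happens, $\ln(1+\|z^\sigma\|_1)$ is bounded by a polynomial in $n$, $L$ and $\ln M$.

Taking $Y=I$ in \eqref{eq:foc} gives $\tr(X(z)^{-1})\le n+\|z\|_1/\lambda$. We may therefore restrict \eqref{eq:program} to the matrices $X\in\K$ with $X\succeq I/(n+\|z\|_1/\lambda)$. In the off-diagonal coordinates, both this set and $\K$ contain the ball of radius $1/4$ around $I$ and lie in the ball of radius $n$. On these sets, the objectives of \eqref{eq:program} and of $\sdp(z)$, respectively, are bounded in absolute value by $B=\|z\|_1+n\lambda\ln(n+\|z\|_1/\lambda)$. For either program, the ellipsoid method \cite{GLS88} thus finds a feasible point within $\tau$ of the optimal value in time polynomial in $n$ and $\log(B/\tau)$.

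Let $\hat X$ be such a point for \eqref{eq:program}, and let $X=X(z)$. By \eqref{eq:foc} with $Y=\hat X$,
\[
\tau\ge\lambda\big(\tr(X^{-1}\hat X)-n-\ln\det(X^{-1}\hat X)\big)=2\lambda\,\mathrm{KL}\big(N(0,\hat X)\,\|\,N(0,X)\big).
\]
By Pinsker's inequality, the two Gaussians are within $\sqrt\tau$ in total variation. An error of $\tau\le1$ in $\sdp(z^\sigma)$ also moves the law of $m^\sigma$ by at most $\sqrt\tau$. Choose $\sqrt\tau=\ee^{-L}/(3nL)$ and couple the two executions step by step. On every input, the implementation then agrees with Algorithm~\ref{alg:main} except with probability $2\ee^{-L}$.

The implementation is therefore $(\eps,\delta')$-DP with $\delta'=\ee^{-L}+2(1+\ee^\eps)\ee^{-L}\le\delta$. It fails with probability at most $n^{-8}/2+2\ee^{-L}\le n^{-8}$, and it runs in time polynomial in $n$, $\log(1/\eps)$ and $\log(1/\delta)$.

\end{document}
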